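\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The scattered linear set of an MRD-code}
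\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scattered linear sets yield MRD-codes which are linear over an extension field, and the known converse statements assume this extra linearity. We prove a converse without it. Let $m$ be a prime, $n\le m<2n$ and $q>2m^8$. Then every $\F_q$-linear MRD-code of $m\times n$ matrices has the same determinant, a form on a Grassmannian, as an essentially unique $\F_{q^m}$-linear MRD-code. In particular every such code of minimum distance $n-1$ determines a scattered linear set of rank $n$ of $\PG(1,q^m)$. Neither the primality of $m$ nor the bound $m<2n$ can be dropped.

For square matrices of prime order we deduce that every $\F_q$-linear MRD-code has a metabelian automorphism group. We also show that a code with more than a bounded number of automorphisms modulo scalars is $\F_{q^n}$-linear up to taking adjoints, or is a generalized twisted Gabidulin code, or is invariant under the maps $f(x)\mapsto uf(ux)$.
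\end{abstract}

\section{Introduction}

Let $q$ be a power of the prime $p$. An $\F_q$-subspace $U$ of $V(r,q^m)$ defines the {\em linear set}
\[L_U=\{\la {\bf u}\ra_{\F_{q^m}} \colon {\bf u}\in U\setminus\{{\bf 0}\}\}\]
of $\PG(r-1,q^m)$, of {\em rank} $\dim_{\F_q}U$. Both $U$ and $L_U$ are {\em scattered} if $U$ meets each one-dimensional $\F_{q^m}$-subspace in dimension at most one. More generally, a spanning subspace $U$ is {\em $h$-scattered} if it meets each $h$-dimensional $\F_{q^m}$-subspace in dimension at most $h$; see \cite{CMPZ2}. Blokhuis and Lavrauw \cite{BL} bounded the rank of a scattered linear set by $rm/2$. Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ} completed the proof that this bound is attained when $rm$ is even. For recent existence results with $h>1$ see \cite{BGGMN,GN}.

Much of the interest in these objects comes from coding theory. Let $E$ and $F$ be $\F_q$-spaces of dimensions $n\le m$. A subspace $\cC$ of $\Hom(E,F)$ whose non-zero elements have rank at least $d$ has dimension at most $m(n-d+1)$, and in case of equality it is an {\em MRD-code} of minimum distance $d$ \cite{Delsarte,Gabidulin}. Sheekey \cite{Sh} obtained MRD-codes with $d=n-1$ from the maximum scattered linear sets of $\PG(1,q^n)$. This was extended to higher dimension in \cite{CMPZ}, and to other distances in \cite{SVdV,ZZ}.

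It is natural to ask how much of the theory of MRD-codes is captured by linear sets. The correspondences above can be reversed for codes which are already vector spaces over $\F_{q^m}$ or $\F_{q^n}$, and classification results such as \cite{BZZ,CMPZhou,LP} concern codes of this kind. Most twisted Gabidulin codes \cite{Sh,LTZ1} have no such structure, and little is known about an arbitrary $\F_q$-linear MRD-code. One exception is Sheekey's theorem on binary codes with $d=n-1$ \cite{ShBin}. Another is the semifield case $d=n=m$, where Menichetti \cite{Men} used the fact that, for $n$ prime and $q$ large, the determinant splits into linear factors. The classification he asserted was recently disproved by Nagy and Zhou \cite{NZ}.

In Section 2 we attach to a code $\cC$ its {\em determinant} $\Delta_\cC$. This is a form of degree $m$ on the Grassmannian of $k$-subspaces of $E$, $k=n-d+1$, and it decides whether $\cC$ is MRD. Theorem \ref{thm:main} states that, for $m$ prime, $m<2n$ and $q>2m^8$, the determinant of {\em every} MRD-code is the determinant of an $\F_{q^m}$-linear one. Thus every such code carries a canonical $(k-1)$-scattered subspace of $V(k,q^m)$. The proof has two steps. The first adapts Menichetti's splitting argument to Grassmannians and writes $\Delta_\cC$ as a product of alternating forms. The second, which is the new point, shows that these forms must be decomposable. It compares the two families of planes of the Klein quadric.

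In Section 3 we apply this to $n\times n$ matrices, $n$ prime. We describe the structure of the automorphism group of an arbitrary MRD-code (Theorem \ref{thm:aut}), and we show that the codes with many automorphisms are of three types (Theorem \ref{thm:three}).

These results fall short of a classification. Different codes can share a determinant, Theorem \ref{thm:three} says nothing about codes with few automorphisms, and we do not determine which codes of its third type are MRD. Nor do we address the sharpness of the Blokhuis--Lavrauw bound when $rm$ is odd.

\section{Determinants of MRD-codes and scattered subspaces}

Throughout, $1\le k\le n-1$ and $n\le m$. We write $\K$ for the algebraic closure of $\F_q$, and a bar denotes extension of scalars to $\K$.

A {\em form of weight $e$} is a polynomial $P$ on $\bar E^k$ with $P(xg)=\det(g)^eP(x)$ for all $g\in\GL(k,\K)$. Forms of weight $e$ are the sections of $\cO(e)$ on the Grassmannian $G$ of $k$-subspaces of $\bar E$. Those of weight one are the alternating $k$-linear forms. Since $\GL(k,\K)$ is connected, every factor of a non-zero form is again a form. A form defined over $\F_q$ is {\em anisotropic} if it is non-zero at every linearly independent $k$-tuple of vectors of $E$.

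Let $\cC$ be an $mk$-dimensional subspace of $\Hom(E,F)$. For $x=(x_1,\dots,x_k)\in\bar E^k$ put
\[\Delta_\cC(x)=\det\big(\bar\cC\to\bar F^k,\ A\mapsto(Ax_1,\dots,Ax_k)\big),\]
computed in fixed $\F_q$-bases of $\cC$ and $F$. This is a form of weight $m$ over $\F_q$, well defined up to a non-zero constant, and we identify determinants which differ by such a constant. (Determinants of this shape are familiar from the theory of Chow forms; cf.\ \cite{ES}.) A map has rank at most $n-k$ exactly when it kills a $k$-subspace. Hence
\begin{equation}\label{eq:crit}
\cC \text{ is MRD with } d=n-k+1 \iff \Delta_\cC \text{ is anisotropic.}
\end{equation}

Suppose that $F=\F_{q^m}$ and that $\cC$ is the $\F_{q^m}$-span of $f_1,\dots,f_k\in\Hom(E,\F_{q^m})=E^*\otimes\F_{q^m}$. Over $\K$ the evaluation map is the direct sum of $m$ conjugate maps of size $k\times k$. So
\begin{equation}\label{eq:norm}
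\Delta_\cC=\ell^{(0)}\ell^{(1)}\cdots\ell^{(m-1)},\qquad \ell=f_1\wedge\dots\wedge f_k,
\end{equation}
where $\ell^{(i)}$ is obtained by raising the coefficients of $\ell$, in a basis of $E$, to the power $q^i$. An alternating form which is a wedge product of linear forms is called {\em decomposable}.

\medskip

We start with an analogue of the Chevalley--Warning theorem.

\begin{lemma}\label{lem:CW}
An anisotropic form of positive weight has weight at least $n$.
\end{lemma}
\begin{proof}
Let $X\subset G$ be the zero scheme of a non-zero form of weight $e$ over $\F_q$, with $0<e<n$. The Grassmannian is arithmetically Cohen--Macaulay \cite{Hochster}, so $H^i(G,\cO(j))=0$ for $0<i<\dim G$ and all $j$. Its canonical bundle is $\cO(-n)$. By Serre duality $\cO(-e)$ has no cohomology at all, and $\cO$ has only the constants. The sequence $0\to\cO(-e)\to\cO\to\cO_X\to0$ then gives $H^0(X,\cO_X)=\F_q$ and $H^i(X,\cO_X)=0$ for $i>0$. For a projective scheme over $\F_q$ one has \cite{Fulton}
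\[|X(\F_q)|\equiv\sum_i(-1)^i\,\mathrm{Tr}\big(\mathrm{Frob}\mid H^i(X,\cO_X)\big)\pmod p.\]
Thus $|X(\F_q)|\equiv1\pmod p$, and the form is not anisotropic.
\end{proof}

\begin{lemma}\label{lem:split}
Let $P$ be an anisotropic form of weight $m<2n$. Then $P$ is irreducible over $\F_q$. If moreover $m$ is prime and $q>2m^8$, then $P$ is a constant multiple of $\ell^{(0)}\cdots\ell^{(m-1)}$, where $\ell$ is an alternating form over $\F_{q^m}$ whose $m$ conjugates are pairwise non-proportional.
\end{lemma}
\begin{proof}
Each non-constant factor of $P$ over $\F_q$ is anisotropic, and so has weight at least $n$ by Lemma \ref{lem:CW}. This gives the first claim. Over $\K$, therefore, $P$ is a product of $j$ pairwise non-proportional conjugate irreducible forms of weight $m/j$. If $m$ is prime, then $j=m$ or $j=1$, and we have to exclude $j=1$.

Suppose that $P$ is absolutely irreducible. View $x$ as an $n\times k$ matrix, and let $\mu(x)$ be the minor formed by its first $k$ rows. Where $\mu\ne0$ we can write $x=\binom{I}{X}g$ uniquely, and $P(x)=\det(g)^mP_0(X)$. As $m>1$, $P$ is not a multiple of $\mu$ and stays prime when $\mu$ is inverted. So $P_0$ is absolutely irreducible, of degree $\delta\le mk<m^2$. By \cite[Theorem 5.4]{CM}, an absolutely irreducible polynomial of degree $\delta$ over $\F_q$ has a zero over $\F_q$ when $q>2\delta^4$. This contradicts the anisotropy of $P$.
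\end{proof}

It remains to see that $\ell$ is decomposable when $P$ is a determinant. This is automatic for $k=1$ and $k=n-1$, so let $2\le k\le n-2$. For an alternating $k$-form $\ell$, and for $w\in\bar E^{k-2}$ and $y\in\bar E^4$, put
\begin{align*}
\Pf_\ell(w;y)={}&\ell(w,y_1,y_2)\,\ell(w,y_3,y_4)-\ell(w,y_1,y_3)\,\ell(w,y_2,y_4)\\
&+\ell(w,y_1,y_4)\,\ell(w,y_2,y_3).
\end{align*}
This is the Pfaffian of the bilinear form $\ell(w,\cdot,\cdot)$ on $y_1,\dots,y_4$. The next criterion is known (cf.\ \cite{KPRS}); we include a proof valid in every characteristic.

\begin{lemma}\label{lem:plucker}
Let $\ell\neq0$ be an alternating $k$-form defined over a subfield $\mathbb L\supseteq\F_q$ of $\K$. If $\Pf_\ell$ vanishes identically, then $\ell$ is a wedge product of linear forms defined over $\mathbb L$.
\end{lemma}
\begin{proof}
Choose $e_1,\dots,e_k\in E\otimes\mathbb L$ with $\ell(e_1,\dots,e_k)=1$, and put $I=\{1,\dots,k\}$. Let $\varphi_a(y)$ be the value of $\ell$ on $(e_1,\dots,e_k)$ with $e_a$ replaced by $y$. Complete $e_1,\dots,e_k$ to a basis with vectors $e_{k+1},\dots,e_n$ killed by all the $\varphi_a$. For a $k$-set $J$ of indices write $\ell_J$ for the value of $\ell$ on the $e_i$, $i\in J$. Then $\ell_J=0$ when $|J\setminus I|=1$. We show that $\ell_J=0$ for all $J\ne I$, which gives $\ell=\varphi_1\wedge\dots\wedge\varphi_k$.

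Otherwise take $J\neq I$ with $\ell_J\ne0$ and with $j=|J\setminus I|\ge2$ minimal. Write $I\setminus J=\{a_1,\dots,a_j\}$ and $J\setminus I=\{b_1,\dots,b_j\}$. Let $w$ consist of the $e_a$ with $a\in I\cap J$ and of the $e_{a_i}+e_{b_i}$ with $3\le i\le j$. Expanding, and using the minimality of $j$, we get
\[\ell(w,e_{a_1},e_{a_2})=\pm1,\qquad \ell(w,e_{b_1},e_{b_2})=\pm\ell_J,\qquad \ell(w,e_{a_s},e_{b_t})=0\]
for $s,t\in\{1,2\}$. Hence $\Pf_\ell(w;e_{a_1},e_{a_2},e_{b_1},e_{b_2})=\pm\ell_J\neq0$, a contradiction.
\end{proof}

The following proposition is the heart of the proof. It does not involve the field $\F_q$.

\begin{proposition}\label{prop:key}
Let $2\le k\le n-2$, and suppose that $\Delta_\cC=\ell_1\cdots\ell_m$ with non-zero alternating forms $\ell_i$ over $\K$. Then $\Pf_{\ell_i}$ vanishes identically for at least one $i$.
\end{proposition}
\begin{proof}
Suppose the contrary. Then there are linearly independent vectors $w_1,\dots,w_{k-2},y_1,\dots,y_4$ of $\bar E$ at which no $\Pf_{\ell_i}$ vanishes. So the alternating bilinear forms $\omega_i=\ell_i(w,\cdot,\cdot)$ on $Y=\la y_1,\dots,y_4\ra_\K$ are all non-degenerate.

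Let $Q$ be the Klein quadric of the lines of $\PG(Y)$, and let $\cS\subset Y\otimes\cO_Q$ be its tautological bundle of rank two. Evaluating the elements of $\bar\cC$ at $w_1,\dots,w_{k-2}$ and on $\cS$ gives a map between two vector bundles of rank $mk$. Its determinant is $\omega_1\cdots\omega_m\ne0$. We obtain an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\cO_Q^{\,mk}\longrightarrow\cO_Q^{\,m(k-2)}\oplus(\c S^*)^m\longrightarrow\cM\longrightarrow0,
\end{equation}
where $\cM$ is annihilated by $\omega_1\cdots\omega_m$.

The quadric $Q$ contains two families of planes. An $\alpha$-plane consists of the lines through a point of $\PG(Y)$, and a $\beta$-plane consists of the lines in a plane of $\PG(Y)$. For a coherent sheaf $\cF$ on $Q$ and a plane $Z\subset Q$ put
\[\chi_Z(\cF)=\sum_i(-1)^i\chi\big(\mathcal Tor_i^{\cO_Q}(\cF,\cO_Z)\big).\]
This is additive on exact sequences, and equals $\chi(\cF|_Z)$ if $\cF$ is locally free. It depends only on the family of $Z$, because $\cF$ has a finite locally free resolution and Euler characteristics are constant in connected flat families. Let $\tau=\chi_\alpha-\chi_\beta$. We compute $\tau(\cM)$ in two ways.

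Clearly $\tau(\cO_Q)=0$. On an $\alpha$-plane, $\cS^*$ is an extension of $\cO$ by $\cO(1)$, so $\chi_\alpha(\cS^*)=1+3=4$. On a $\beta$-plane there is an exact sequence $0\to\cO(-1)\to\cO^3\to\cS^*\to0$, so $\chi_\beta(\cS^*)=3$. By \eqref{eq:seq},
\[\tau(\cM)=m\,\tau(\cS^*)=m.\]

Next let $H\subset Q$ be the hyperplane section defined by a non-degenerate form $\omega$, and let $\cF$ be a coherent $\cO_H$-module. Fix a point $P$ of $\PG(Y)$ with polar plane $P^\perp$. Let $\alpha$ be the $\alpha$-plane of $P$ and $\beta$ the $\beta$-plane of $P^\perp$. Neither is contained in $H$, and both meet $H$ in the {\em same} line $\Lambda$, the pencil of lines through $P$ in $P^\perp$. A locally free resolution of $\cO_\alpha$ or of $\cO_\beta$ therefore restricts on $H$ to a resolution of $\cO_\Lambda$. It follows that
\[\mathcal Tor_i^{\cO_Q}(\cF,\cO_\alpha)\cong\mathcal Tor_i^{\cO_H}(\cF,\cO_\Lambda)\cong\mathcal Tor_i^{\cO_Q}(\cF,\cO_\beta)\]
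for all $i$, and so $\tau(\cF)=0$.

Finally, let $\cM_j$ be the image of the multiplication map $\omega_1\cdots\omega_j\colon\cM(-j)\to\cM$. Then $\cM=\cM_0\supseteq\cM_1\supseteq\dots\supseteq\cM_m=0$, and $\cM_{j-1}/\cM_j$ is annihilated by $\omega_j$. By the previous paragraph $\tau$ vanishes on each of these quotients. Hence $\tau(\cM)=0$, a contradiction.
\end{proof}

We can now prove the main result. For $\cD\subseteq\Hom(E,\F_{q^m})$ we write $\cD^{(i)}=\{x\mapsto f(x)^{q^i} \colon f\in\cD\}$.

\begin{theorem}\label{thm:main}
Let $m$ be a prime, $n\le m<2n$, $2\le d\le n$ and $q>2m^8$. For every $\F_q$-linear MRD-code $\cC\subseteq\Hom(E,F)$ of minimum distance $d$ there is an $\F_{q^m}$-linear MRD-code $\widehat\cC\subseteq\Hom(E,\F_{q^m})$ of minimum distance $d$ such that
\[\Delta_{\cC}=\Delta_{\widehat\cC}.\]
The $\F_{q^m}$-linear codes with this property are exactly the $m$ distinct codes $\widehat\cC^{(0)},\dots,\widehat\cC^{(m-1)}$.
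\end{theorem}
\begin{proof}
Put $k=n-d+1$. By \eqref{eq:crit} and Lemma \ref{lem:split} we have $\Delta_\cC=\ell^{(0)}\cdots\ell^{(m-1)}$, with $\ell$ an alternating form over $\F_{q^m}$. If $2\le k\le n-2$, then by Proposition \ref{prop:key} the Pfaffian of some conjugate of $\ell$ vanishes identically. Hence so does $\Pf_\ell$, and Lemma \ref{lem:plucker} gives
\[\ell=f_1\wedge\dots\wedge f_k,\qquad f_i\in E^*\otimes\F_{q^m}.\]
For $k=1$ and $k=n-1$ every alternating form has such an expression. Let $\widehat\cC$ be the $\F_{q^m}$-span of the $f_i$. Then $\Delta_{\widehat\cC}=\Delta_\cC$ by \eqref{eq:norm}, and $\widehat\cC$ is MRD by \eqref{eq:crit}.

Suppose that the span of $f_1',\dots,f_k'$ has the same determinant. By \eqref{eq:norm} and unique factorization, $f_1'\wedge\dots\wedge f_k'$ is proportional to some $\ell^{(i)}$, so this span is $\widehat\cC^{(i)}$. These $m$ codes are distinct because the $\ell^{(i)}$ are pairwise non-proportional.
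\end{proof}

We call $\widehat\cC$ the {\em linear model} of $\cC$. Two codes are {\em equivalent} if one has the form $g\circ\cC\circ h$, where $\cC$ is the other and $g$, $h$ are invertible $\F_q$-linear maps.

\begin{corollary}\label{cor:scatt}
In the setting of Theorem \ref{thm:main} let $k=n-d+1\ge2$, and let $f_1,\dots,f_k$ be an $\F_{q^m}$-basis of $\widehat\cC$. Then
\[U_\cC=\{(f_1(x),\dots,f_k(x)) \colon x\in E\}\]
is a $(k-1)$-scattered subspace of $V(k,q^m)$ of dimension $n$. Its orbit under $\Gamma\mathrm L(k,q^m)$ depends only on the equivalence class of $\cC$, and every orbit of such subspaces arises in this way.

In particular, every $\F_q$-linear MRD-code of minimum distance $n-1$ determines a scattered linear set of rank $n$ of $\PG(1,q^m)$, which is maximum scattered if $m=n$.
\end{corollary}
\begin{proof}
A non-zero vector killed by all the $f_i$ would lie in a $k$-subspace on which $\ell$ vanishes. So $\dim U_\cC=n$. The intersections of $U_\cC$ with the hyperplanes of $V(k,q^m)$ correspond to the kernels of the non-zero elements of $\widehat\cC$. Hence $U_\cC$ is $(k-1)$-scattered exactly when $\widehat\cC$ is MRD. Read backwards, this also gives the surjectivity.

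A change of basis of $\widehat\cC$, or the passage to $\widehat\cC^{(i)}$, moves $U_\cC$ by an element of $\Gamma\mathrm L(k,q^m)$. The determinant of $g\circ\cC\circ h$ is $\Delta_\cC(hx_1,\dots,hx_k)$. So this code has linear model $\widehat\cC\circ h$, which gives the same subspace.
\end{proof}

The next two examples show that both conditions on $m$ are needed, however large $q$ is.

\begin{example}
{\rm Let $m\ge2n$ be prime, and write $m=m_1+m_2$ with $m_1,m_2\ge n$. Take MRD-codes $\cC_i\subseteq\Hom(E,F_i)$ of minimum distance $d\ge 2$, with $\dim F_i=m_i$. Then $\cC_1\oplus\cC_2\subseteq\Hom(E,F_1\oplus F_2)$ is MRD, and its determinant $\Delta_{\cC_1}\Delta_{\cC_2}$ is reducible over $\F_q$. A form as in \eqref{eq:norm} is either irreducible over $\F_q$ or the $m$-th power of an alternating form over $\F_q$. In the second case it is not anisotropic. So $\cC_1\oplus\cC_2$ has no linear model.}
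\end{example}

\begin{example}
{\rm Let $n\ge4$ be even and $m=3n/2$. By \cite{CMPZ} there is, for every $q$, a scattered subspace $U$ of dimension $m$ in $V=V(3,q^n)$. The maps $\lambda\mapsto\lambda{\bf v}+U$, ${\bf v}\in V$, form an MRD-code $\cC\subseteq\Hom(\F_{q^n},V/U)$ with $k=2$. Over $\K$ the multiplications of $E=\F_{q^n}$ span an algebra of diagonal matrices, and $\bar\cC$ is stable under composition with this algebra. So $\Delta_\cC$ is a semi-invariant of the diagonal torus, and so is each of its factors. A factor of weight one would then be a Pl\"ucker coordinate, which has at most $n<m$ conjugates. This is impossible, since $\Delta_\cC$ is irreducible over $\F_q$ by Lemma \ref{lem:split}. Hence $\cC$ has no linear model.}
\end{example}

\section{MRD-codes of prime order and their automorphisms}

From now on $m=n$ is a prime, $q>2n^8$, and $\cC\subseteq\Hom(E,F)$ is an $\F_q$-linear MRD-code of dimension $nk$, $1\le k\le n-1$. The transposes of its elements form the {\em adjoint} code, which is also MRD. Let
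\[\Aut(\cC)=\{(g,h)\in\GL(F)\times\GL(E) \colon g\circ\cC\circ h^{-1}=\cC\}.\]
This group contains the $(q-1)^2$ pairs of scalars. The {\em right idealiser} of $\cC$ is the algebra $\{h\in\End(E) \colon \cC\circ h\subseteq\cC\}$, and the left idealiser is defined similarly. The following fact is due to Lunardon, Trombetti and Zhou \cite{LTZ2}.

\begin{lemma}\label{lem:ideal}
Each idealiser of $\cC$ is a field, isomorphic to $\F_q$ or to $\F_{q^n}$.
\end{lemma}
\begin{proof}
By passing to the adjoint it suffices to treat the right idealiser. Suppose that it contains a map $h$ of rank $\rho$, $0<\rho<n$. Restriction to a $k$-subspace $K$ is a bijection from $\cC$ onto $\Hom(K,F)$. So $\cC\circ h$ has dimension $n\min\{k,\rho\}$, whereas the elements of $\cC$ which kill $\ker h$ form a space of dimension $n\max\{0,k-n+\rho\}$. The first space lies in the second and has larger dimension, which is absurd. Hence the idealiser is a finite division algebra, and so a field. As $E$ is a vector space over it and $n$ is prime, the claim follows.
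\end{proof}

Let $R_E\subseteq\End(E)$ be the right idealiser of the linear model $\widehat\cC$. Let $R_F\subseteq\End(F)$ be the transpose of the right idealiser of the linear model of the adjoint code. Both are fields by Lemma \ref{lem:ideal}.

\begin{theorem}\label{thm:aut}
The group $\Aut(\cC)\cap(R_F^*\times R_E^*)$ is normal in $\Aut(\cC)$, and the quotient embeds in $\Z_n\times\Z_n$. In particular $\Aut(\cC)$ is metabelian, and its order divides $n^2(q^n-1)^2$.
\end{theorem}
\begin{proof}
Let $(g,h)\in\Aut(\cC)$. Then $\cC\circ h=g\circ\cC$ has the same determinant as $\cC$. By Theorem \ref{thm:main}, $\widehat\cC\circ h=\widehat\cC^{(i)}$ for a unique $i\in\Z_n$. The map $(g,h)\mapsto i$ is a homomorphism, and $i=0$ exactly when $h\in R_E^*$. The same argument applies to $g$ and the adjoint code.
\end{proof}

To go further we identify $E$ and $F$ with $\F_{q^n}$, and codewords with $q$-polynomials $f(x)=\sum_{i\in\Z_n}a_ix^{q^i}$. In the coordinates $(x^{q^j})_{j\in\Z_n}$ of $\bar E$ and $\bar F$, the map $f$ is given by its Dickson matrix $(a_{j-i}^{q^i})_{i,j}$. So $\bar\cC$ becomes a space of $n\times n$ matrices over $\K$, stable under the {\em shift} $(M_{i,j})\mapsto(M_{i-1,j-1}^q)$. The monomial $x^{q^u}$ occupies the {\em diagonal} $\{(i,i+u) \colon i\in\Z_n\}$.

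For a $k$-subset $T$ of $\Z_n$ let $p_T$ be the corresponding Pl\"ucker coordinate, and put
\[\Pi_T=\prod_{i\in\Z_n}p_{T+i}.\]
By \eqref{eq:norm}, $\Pi_T$ is the determinant of the code $\la x^{q^t} \colon t\in T\ra_{\F_{q^n}}$.

\begin{lemma}\label{lem:binom}
Let $T\subseteq\Z_n$ have size $k-1$, and let $u,v$ be distinct elements outside $T$. Let $\eta\in\F_{q^n}^*$ and $h\not\equiv0\pmod n$, and put
\begin{equation}\label{eq:binom}
\cD=\Big\{ax^{q^u}+\eta a^{q^h}x^{q^v}+\sum_{t\in T}a_tx^{q^t} \colon a,a_t\in\F_{q^n}\Big\}.
\end{equation}
Then $\Delta_\cD=c_1\Pi_{T\cup\{u\}}+c_2\Pi_{T\cup\{v\}}$ with $c_1c_2\ne0$. If $\Delta_\cD$ is a non-zero multiple of some $\Pi_{T'}$, then there is $s\ne0$ with $T=\{u+s,\dots,u+(k-1)s\}$ and $v=u+ks$.
\end{lemma}
\begin{proof}
A basis of $\bar\cD$ consists of the matrix units $e_{i,i+t}$, $t\in T$, and of the $n$ matrices $e_{i,i+u}+\eta_ie_{i-h,i-h+v}$, where $\eta_i\ne0$. Expand the determinant multilinearly in these last $n$ matrices. A term can be non-zero only if it uses exactly $k$ matrix units in each row. Since $i\mapsto i-h$ is an $n$-cycle, this means choosing the first summand every time or the second summand every time. The formula follows.

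Put $T_1=T\cup\{u\}$ and $T_2=T\cup\{v\}$, and let $\Delta_\cD=c\,\Pi_{T'}$ with $c\neq 0$. Suppose that $T_2$ is not a translate of $T_1$. Then $2\le k\le n-2$, so $n\ge5$. By symmetry we may assume that $T'$ is not a translate of $T_2$. The average of $|(T_1+i)\cap T'|$ over $i\in\Z_n$ is $k^2/n<k-1$. So some translate $J$ of $T_1$ satisfies $|J\cap T'|\le k-2$.

Take distinct hyperplanes $H,H'$ of $\K^k$. Choose vectors $z_j\in\K^k$, $j\in\Z_n$, generically subject to $z_j\in H$ for $j\in J$ and $z_j\in H'$ for $j\in T'$. By Rado's theorem on independent transversals, $J$ and $T'$ are the only $k$-sets indexing dependent vectors. At the corresponding point of $G$ we have $\Pi_{T_1}=\Pi_{T'}=0$ and $\Pi_{T_2}\ne0$, a contradiction.

Hence $T_2=T_1+s$ with $s\ne0$. Then $u$ is the only element $t$ of $T_1$ with $t-s\notin T_1$. As $s$ generates $\Z_n$, we get $T_1=\{u,u+s,\dots,u+(k-1)s\}$ and $v=u+ks$.
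\end{proof}

Recall from \cite{Sh,LTZ1} that the {\em generalized twisted Gabidulin codes} are the MRD-codes of the form
\begin{equation}\label{eq:twisted}
\{a_0x+a_1x^{q^s}+\dots+a_{k-1}x^{q^{s(k-1)}}+\eta a_0^{q^h}x^{q^{sk}} \colon a_i\in\F_{q^n}\},\qquad s\not\equiv0\pmod n.
\end{equation}

\begin{remark}
{\rm If $h\not\equiv0\pmod n$, Lemma \ref{lem:binom} shows that the linear model of \eqref{eq:twisted} is the generalized Gabidulin code $\la x,x^{q^s},\dots,x^{q^{s(k-1)}}\ra_{\F_{q^n}}$. So the linear model does not determine the code.}
\end{remark}

\begin{theorem}\label{thm:three}
Let $n\ge5$ be a prime and $q>2n^8$. Let $\cC$ be an $\F_q$-linear MRD-code of $n\times n$ matrices, of minimum distance at least $2$, such that
\[|\Aut(\cC)|>4^{n-1}n^2(q-1)^2.\]
Then $\cC$ is equivalent to a code of one of the following types:
\begin{enumerate}[(i)]
\item an $\F_{q^n}$-linear code, or the adjoint of such a code;
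\item a generalized twisted Gabidulin code;
\item a code of $q$-polynomials which is invariant under $f(x)\mapsto uf(ux)$ for all $u\in\F_{q^n}^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $R_E=\F_q$. By the proof of Theorem \ref{thm:aut}, the image of $\Aut(\cC)$ in $\GL(E)$ has order at most $n(q-1)$. The kernel is the multiplicative group of the left idealiser of $\cC$. By our hypothesis and Lemma \ref{lem:ideal} this idealiser is $\F_{q^n}$, and we are in case (i). The case $R_F=\F_q$ is symmetric.

So we may identify $E$ and $F$ with $\F_{q^n}$ in such a way that $R_E$ and $R_F$ consist of the multiplication maps. Then $\widehat\cC$ is stable under multiplications on both sides. The spaces $\F_{q^n}x^{q^t}$ are pairwise non-isomorphic simple bimodules, so $\widehat\cC$ is a sum of some of them (cf.\ \cite{CMPZhou}). By Theorem \ref{thm:main},
\begin{equation}\label{eq:mono}
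\Delta_\cC=\Pi_{T'}\quad\text{for some $k$-subset $T'$ of }\Z_n.
\end{equation}

Consider the partitions of the set of positions $\Z_n\times\Z_n$ such that $\bar\cC$ is the direct sum of its subspaces supported on the individual parts. There is a finest one, and we call its parts {\em blocks}. The shift permutes the blocks. The map $(M_{i,j})\mapsto(s_iM_{i,j}t_j)$, where $s_i,t_j\in\K^*$, preserves $\bar\cC$ exactly when $s_it_j$ is constant on each block. Let $D$ be the group of these maps with $s_0=t_0=1$. It is a subgroup of $(\K^*)^{2n-2}$ defined by monomial equations, whose exponent vectors have Euclidean length at most $2$. If $D$ were finite, Hadamard's inequality would give $|D|\le2^{2n-2}$. Theorem \ref{thm:aut} would then give $|\Aut(\cC)|\le n^2(q-1)^2|D|$, against the hypothesis.

Hence $D$ is infinite. So there are complex vectors $(\sigma_i)$ and $(\theta_j)$, each with sum zero and not both zero, such that $\sigma_i+\theta_j$ is constant on each block. The space of such pairs, together with zero, is invariant under the cyclic shift of indices, and therefore contains an eigenvector. Thus there are a primitive $n$-th root of unity $\zeta\in\mathbb C$ and $(\gamma_1,\gamma_2)\neq(0,0)$ such that $\gamma_1\zeta^i+\gamma_2\zeta^j$ is constant on each block.

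If $\gamma_2=0$, each block lies in a row, and $\cC$ is $\F_{q^n}$-linear. If $\gamma_1=0$, the same holds for the adjoint. So we may assume that each block lies in a level set of
\[w(i,j)=\zeta^i+\gamma\zeta^j,\qquad\gamma\neq0.\]
We will use the following consequence of the primality of $n$: two sums of the same number of $n$-th roots of unity are equal only if they have the same summands. Note also that composing $\cC$ on the right with a power of $x^q$ multiplies $\gamma$ by an arbitrary power of $\zeta$.

\smallskip

{\em Case 1: $\gamma=1$.} The level sets are $\{(i,j),(j,i)\}$. So $\bar\cC$ is preserved by all maps $(M_{i,j})\mapsto(s_iM_{i,j}s_j)$, and (iii) holds.

\smallskip

{\em Case 2: $\gamma=-1$.} The level sets are the main diagonal and single positions. So $\bar\cC$ is the sum of some full diagonals and of a space supported on the main diagonal. The latter has dimension divisible by $n$, hence $0$ or $n$. Thus $\cC$ is spanned over $\F_{q^n}$ by monomials, and (i) holds.

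\smallskip

{\em Case 3: $\gamma$ is not of the form $\pm\zeta^c$.} Then $w$ never vanishes, and the shift multiplies it by $\zeta$. Suppose that $w(i,j)=w(i',j')$ for two distinct positions. These lie in different rows, in different columns and on different diagonals. With halving taken in $\Z_n$, put
\[a=i-i',\quad b=j-j',\quad c=\frac{i+i'-j-j'}{2},\quad [a]=\zeta^{a/2}-\zeta^{-a/2}.\]
Then $\gamma=-\zeta^c[a]/[b]$, and in particular $a\ne\pm b$.

A second such pair, with parameters $a',b',c'$, gives $\zeta^c[a][b']=\zeta^{c'}[a'][b]$. The products $[a][b']$ and $[a'][b]$ are real and non-zero, so $c=c'$. Expanding them, we get the equality of multisets
\[\{\pm(a+b'),\pm(a'-b)\}=\{\pm(a'+b),\pm(a-b')\}.\]
Since $a,b'\ne0$, we have $a+b'\ne\pm(a-b')$. Therefore $a+b'=\pm(a'+b)$ and $a-b'=\pm(a'-b)$. Opposite signs here would give $a=\pm b$. So the signs agree, $(a',b')=\pm(a,b)$, and the second pair is a shift of the first.

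Different shifts of a pair have different values of $w$. It follows that every level set has at most two elements, and that those with two elements form at most one orbit under the shift. Hence $\bar\cC$ is the sum of some full diagonals and, possibly, of the span of the shifts of one matrix with exactly two non-zero entries.

If no such matrix is needed, then (i) holds. Otherwise its two entries lie in different rows and on different diagonals $u,v$, neither of which is among the full ones. Their ratio is in $\F_{q^n}$, because $\bar\cC$ is stable under the $n$-th power of the shift. So $\cC$ has the form \eqref{eq:binom} with $h\not\equiv0\pmod n$. By \eqref{eq:mono} and Lemma \ref{lem:binom}, composing $\cC$ on the right with $x^{q^{n-u}}$ gives a code of the form \eqref{eq:twisted}. This is case (ii).
\end{proof}

For minimum distance $n-1$, the codes of type (i) are those obtained from maximum scattered linear sets of $\PG(1,q^n)$ in \cite{Sh}, together with their adjoints, which appear in \cite{CMPZ}.

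\end{document}
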